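\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of Blowup Stability at Optimal Regularity for the Critical Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Donninger and Rao that the ODE blowup of the energy-critical wave equation in 5 dimensions is stable in the energy space. The required Strichartz estimates follow from the free ones and an elementary bound for a single Fourier mode, without spectral theory or oscillatory integrals. The proof applies to all even data, not only to radial ones.
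\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this note is the focusing energy-critical wave equation
\begin{equation}\label{eqn:wave}
\begin{cases}
\Box u=|u|^{\frac43}u\\
u[0]=(f,g)
\end{cases}
\end{equation}
for a real-valued function $u$ of $(t,x)\in\RR\times\RR^5$. Here $\Box=\partial_t^2-\Delta_x$ and $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$. For data of finite energy, the equation is interpreted by means of Duhamel's formula
\begin{equation}\label{eqn:duhamel}
w(t)=\cos(t|\nabla|)f+\frac{\sin(t|\nabla|)}{|\nabla|}g+\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}F(t')\,dt'
\end{equation}
for the solution of $\Box w=F$, $w[0]=(f,g)$.

For each $T>0$, equation \eqref{eqn:wave} has the \emph{ODE blowup} solution
\[
u^T(t,x):=c_5(T-t)^{-\frac32},\qquad c_5:=\left(\tfrac{15}{4}\right)^{\frac34}.
\]
Donninger and Rao \cite[Theorem 1.1]{DR} proved that it is stable under radial perturbations in $H^1\times L^2$, inside the backwards lightcone
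\[
\Gamma_T:=\{(t,x)\in[0,T)\times\RR^5:|x|\le T-t\}.
\]
Our aim is to prove their theorem by elementary means. We obtain it in the following form. Solutions in $\Gamma_T$ are defined in Section \ref{sec:cone}, where we also check that the definition agrees with that of \cite{DR}.

\begin{theorem}\label{thm:main}
There are constants $\delta_0,M>0$ with the following property. Let $0<\delta\le\delta_0$ and let $f,g$ be real-valued even functions, for instance radial ones, such that
\[
\|(f,g)-u^1[0]\|_{H^1\times L^2(\BB^5_{1+\delta})}\le\frac{\delta}{M}.
\]
Then, for some $T\in[1-\delta,1+\delta]$, equation \eqref{eqn:wave} has a unique solution $u$ in $\Gamma_T$, and
\begin{equation}\label{eqn:main}
\int_0^T\frac{\|u(t,\cdot)-u^T(t,\cdot)\|^2_{L^5(\BB^5_{T-t})}}{\|u^T(t,\cdot)\|^2_{L^5(\BB^5_{T-t})}}\,\frac{dt}{T-t}\lesssim\delta^2.
\end{equation}
The solution blows up at the tip of $\Gamma_T$: for every $t_0\in[0,T)$,
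\begin{equation}\label{eqn:blowup}
\int_{t_0}^T\|u(t,\cdot)\|^2_{L^5(\BB^5_{T-t})}\,dt=\infty.
\end{equation}
\end{theorem}

\subsection{Remarks}
\begin{itemize}
\item Evenness means $f(-x)=f(x)$ and $g(-x)=g(x)$. It excludes the solutions $x_j(T-t)^{-5/2}$ of the linearised equation, which come from Lorentz boosts and for which the integral in \eqref{eqn:main} diverges.

\item The proof in \cite{DR} also shows that the energy norm of $u-u^T$ in the cone remains of size $\delta$. We recover this as well, see Lemma \ref{lemma:energy}.

\item We use in an essential way that $u^T$ does not depend on $x$. The resolvent method of \cite{DR} is more robust in this respect, and our argument does not replace it for general self-similar potentials.
\end{itemize}

\subsection{Related results}
Bizo\'n, Chmaj, and Tabor \cite{BCT} found numerical evidence that the ODE blowup is generic. Its stability in the energy space was first proved by Donninger \cite{D} in 3 dimensions, then by Donninger and Rao \cite{DR} in 5 dimensions, and by Wallauch \cite{W1} in dimensions 3 to 6, always for radial data. See \cite{B} for random data and \cite{DW,W2} for supercritical equations at critical regularity. The proofs in \cite{D,DR,W1,DW,W2} pass to similarity coordinates, determine the spectrum of the linearised operator, construct its resolvent asymptotically, and estimate the oscillatory integrals that arise from Laplace inversion. For smoother data, stability is known without any symmetry \cite{DS,O,KL}.

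Two of our ingredients come from earlier work. The nonlinear argument follows \cite{D,DR}: one corrects the data along the unstable mode and then removes the correction by varying $T$. The splitting of phase space into an oscillatory and a non-oscillatory zone is a standard device for wave equations with time-dependent coefficients, see e.g.~Wirth \cite{Wi} and Nascimento and Wirth \cite{NW}. It is also used near cosmological singularities, see Li \cite{L}. What we add is the observation that this splitting gives the Strichartz estimates in the cone, together with the coefficient of the unstable mode, in a few lines.

\subsection{Outline}
After scaling we may take $T=1$. With $s=1-t$, the linearisation of \eqref{eqn:wave} at $u^1$ is $\Box\phi=\frac{35}{4}s^{-2}\phi$. The potential depends only on time, so each Fourier mode satisfies an ODE.

While $s|\xi|\ge1$, the potential is an integrable perturbation and the mode stays close to a free wave. Once $s|\xi|\le1$, the mode equals a multiple of $s^{-5/2}$ up to an error smaller by a factor $s^2|\xi|^2$. In the cone we have $|x|\le s$, so $\cos(x\cdot\xi)=1+O(s^2|\xi|^2)$ as well. The low frequencies of an even solution therefore add up to a constant multiple of $s^{-5/2}$, which is the mode that shifts the blowup time. All errors decay as $s|\xi|$ moves away from $1$, so Plancherel's theorem and Cauchy--Schwarz suffice to sum them.

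This is carried out in Lemma \ref{lemma:ode} and Proposition \ref{prop:strichartz}, which take the place of the linear theory in Sections 2--5 and the appendices of \cite{DR}. The nonlinear argument is in Section \ref{sec:proof}. Apart from textbook facts, the only external input is the Strichartz estimate for the free wave equation.

\subsection{Notation}
The open ball of radius $R$ about $0\in\RR^5$ is denoted by $\BB^5_R$. For a function $v$ on $\Gamma_T$, the norm $\|v\|_{L^pL^q}$ is the $L^p(0,T)$ norm of $t\mapsto\|v(t)\|_{L^q(\BB^5_{T-t})}$. The Fourier transform acts in $x$ and is normalised by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. All implicit constants are absolute.

\section{Solutions in the lightcone}\label{sec:cone}

\subsection{The solution concept}

\begin{defn}\label{defn:sol}
Let $(f,g)\in H^1\times L^2(\BB^5_T)$ and let $F$ be a function on $\Gamma_T$ such that $t\mapsto\|F(t)\|_{L^2(\BB^5_{T-t})}$ is locally integrable on $[0,T)$. Extend $(f,g)$ to an element of $H^1\times L^2(\RR^5)$ and $F$ to an element of $L^1_{loc}([0,T);L^2(\RR^5))$. The restriction of \eqref{eqn:duhamel} to $\Gamma_T$ is called the \emph{solution of $\Box w=F$, $w[0]=(f,g)$ in $\Gamma_T$}.

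A function $u$ is a \emph{solution of \eqref{eqn:wave} in $\Gamma_T$} if $F=|u|^{4/3}u$ has the above integrability and $u$ is the solution of $\Box u=F$, $u[0]=(f,g)$ in $\Gamma_T$.
\end{defn}

By finite speed of propagation, the choice of extensions is irrelevant. A smooth function of $t\in[0,T)$ alone, such as $u^T$, solves its classical equation in this sense too: apply \eqref{eqn:duhamel} to its product with a cutoff in $x$ that equals $1$ on $\BB^5_{T+1}$.

\begin{remark}
For radial functions this is the solution concept of \cite[Definition 2.1]{DR}. Indeed, set $v=u-u^T$, $\tau=\log\frac{T}{T-t}$, and
\[
\Phi(\tau):=\left((T-t)^{\frac32}v(t,(T-t)\,\cdot),\ (T-t)^{\frac52}\partial_tv(t,(T-t)\,\cdot)\right).
\]
Since \eqref{eqn:duhamel} is continuous in time with values in $H^1\times L^2(\RR^5)$, the function $\Phi$ is continuous with values in $H^1\times L^2(\BB^5_1)$. In these variables the free wave flow is the semigroup $\mathbf S_0$ of \cite{DR}, and Duhamel's formula for $v$ reads
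\[
\Phi(\tau)=\mathbf S_0(\tau)\Phi(0)+\int_0^\tau\mathbf S_0(\tau-\sigma)\left[\mathbf L'\Phi(\sigma)+\mathbf N(\Phi(\sigma))\right]d\sigma.
\]
Here $\mathbf L'(\varphi_1,\varphi_2)=(0,\frac{35}{4}\varphi_1)$ is bounded and $\mathbf N$ is the nonlinear remainder. The semigroup $\mathbf S$ of \cite{DR} is obtained by adding $\mathbf L'$ to the generator, so $\mathbf S(\tau)=\mathbf S_0(\tau)+\int_0^\tau\mathbf S_0(\tau-\sigma)\mathbf L'\mathbf S(\sigma)\,d\sigma$ by \cite[Corollary III.1.7]{EN}. By this identity and Gronwall's inequality, the formula above is equivalent to
\[
\Phi(\tau)=\mathbf S(\tau)\Phi(0)+\int_0^\tau\mathbf S(\tau-\sigma)\mathbf N(\Phi(\sigma))\,d\sigma,
\]
which is the equation used in \cite{DR}. We will not need similarity coordinates again.
\end{remark}

\subsection{The free Strichartz estimates}
For $w$ given by \eqref{eqn:duhamel} and any interval $I=[0,t_1)$, we have
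\begin{equation}\label{eqn:free}
\|w\|_{L^2(I;L^5(\RR^5))}+\|w\|_{L^\infty(I;L^{10/3}(\RR^5))}\lesssim\|(f,g)\|_{\dot H^1\times L^2(\RR^5)}+\|F\|_{L^1(I;L^2(\RR^5))},
\end{equation}
see \cite[Corollary 1.3]{KT} or \cite[Theorem 2.6]{T}. By H\"older's inequality, the left-hand side also controls the $L^{7/3}(I;L^{14/3}(\RR^5))$ norm of $w$. Uniqueness follows in the usual way.

\begin{lemma}\label{lemma:unique}
Equation \eqref{eqn:wave} has at most one solution in $\Gamma_T$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $\tilde u$ are solutions that agree for $t\le t_0$, where $t_0\in[0,T)$. For $t_1\in(t_0,T)$, let $\|\cdot\|$ be the $L^{7/3}L^{14/3}$ norm on $\Gamma_T\cap\{t_0\le t\le t_1\}$. Both $\|u\|$ and $\|\tilde u\|$ are finite by Definition \ref{defn:sol}, and they tend to $0$ as $t_1\to t_0$. From \eqref{eqn:free} and H\"older's inequality we get
\[
\|u-\tilde u\|\lesssim(\|u\|+\|\tilde u\|)^{\frac43}\|u-\tilde u\|.
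\]
Thus $u=\tilde u$ slightly beyond $t_0$, and the supremum of all such $t_0$ is $T$.
\end{proof}

\section{Strichartz estimates for the linearised equation}

In this section $T=1$ and $s:=1-t$. The potential obtained by linearising at $u^1$ and the unstable mode are
\[
V:=\tfrac73(u^1)^{\frac43}=\tfrac{35}{4}s^{-2},\qquad\zeta:=s^{-\frac52}.
\]
Note that $\Box\zeta=V\zeta$ and $\zeta[0]=(1,\frac52)$.

\subsection{A single Fourier mode}

\begin{lemma}\label{lemma:ode}
Let $k\ge0$, $\kappa:=\max\{1,k\}$, and $h\in L^1(0,1)$. Let $y$ and $y_0$ solve
\[
y''+k^2y=\tfrac{35}{4}s^{-2}y+h,\qquad y_0''+k^2y_0=h
\]
on $(0,1]$, with $y(1)=y_0(1)$ and $y'(1)=y_0'(1)$. Set
\[
E:=\kappa|y(1)|+|y'(1)|+\|h\|_{L^1(0,1)},\qquad z(s):=s^{\frac52}y(s).
\]
Then $\kappa|y_0|\le E$ on $(0,1]$, and the following bounds hold.
\begin{enumerate}
\item[(i)] For $\kappa^{-1}\le s\le1$,
\[
\kappa|y(s)|+|y'(s)|\lesssim E,\qquad\kappa|y(s)-y_0(s)|\lesssim(\kappa s)^{-1}E.
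\]
\item[(ii)] For $0<s\le\kappa^{-1}$,
\[
|z(s)|\lesssim\kappa^{-\frac72}E,\qquad|z'(s)|\lesssim s\kappa^{-\frac32}E.
\]
In particular, the limit $z(0)$ exists and $|z(s)-z(0)|\lesssim s^2\kappa^{-\frac32}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|k^{-1}\sin(k\sigma)|\le\kappa^{-1}$ for $\sigma\in[0,1]$, where the left-hand side is read as $\sigma$ if $k=0$. Variation of constants therefore gives $\kappa|y_0|\le E$ and $|y_0'|\le E$, as well as
\begin{equation}\label{eqn:volterra}
y(s)=y_0(s)+\frac{35}{4}\int_s^1\frac{\sin(k(\sigma-s))}{k}\,\frac{y(\sigma)}{\sigma^2}\,d\sigma.
\end{equation}

(i) From \eqref{eqn:volterra} and its derivative we obtain
\[
\kappa|y(s)-y_0(s)|+|y'(s)-y_0'(s)|\lesssim\int_s^1\kappa|y(\sigma)|\,\frac{d\sigma}{\kappa\sigma^2}.
\]
Since $\int_s^1\frac{d\sigma}{\kappa\sigma^2}\le(\kappa s)^{-1}\le1$, Gronwall's inequality yields $\kappa|y|\lesssim E$ on $[\kappa^{-1},1]$. The right-hand side is then $\lesssim(\kappa s)^{-1}E$, which proves (i).

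(ii) Let $s_0:=\kappa^{-1}$. By (i), $|z(s_0)|\lesssim\kappa^{-7/2}E$ and $|z'(s_0)|\lesssim\kappa^{-5/2}E$. In terms of $z$, the equation for $y$ is
\[
(s^{-5}z')'=s^{-\frac52}h-k^2s^{-5}z.
\]
We integrate over $[s,s_0]$ and write $m(s):=\max_{[s,s_0]}|z|$. Using $\kappa s\le1$, we find
\begin{equation}\label{eqn:zprime}
|z'(s)|\le(\kappa s)^5|z'(s_0)|+s^{\frac52}\|h\|_{L^1(0,1)}+\tfrac14k^2s\,m(s)\le Cs\kappa^{-\frac32}E+\tfrac14\kappa^2s\,m(s).
\end{equation}
As $m$ is nonincreasing, a second integration gives $m(s)\le C'\kappa^{-7/2}E+\frac18m(s)$. Hence $m(s)\lesssim\kappa^{-7/2}E$, and the bound for $z'$ follows from \eqref{eqn:zprime}.
\end{proof}

\subsection{Strichartz estimates}
Let $\cH$ be the space of real-valued even pairs in $H^1\times L^2(\BB^5_1)$. Let $\cX$ and $\cY$ be the Banach spaces of real-valued functions on $\Gamma_1$, even in $x$, with the norms
\[
\|v\|_{\cX}:=\|v\|_{L^2L^5}+\|v\|_{L^\infty L^{10/3}},\qquad\|F\|_{\cY}:=\|F\|_{L^1L^2}.
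\]

\begin{prop}\label{prop:strichartz}
There are bounded linear maps $\cR:\cH\times\cY\to\cX$ and $\ell:\cH\times\cY\to\RR$ such that, for all $(\ff,F)\in\cH\times\cY$, the function $v=\cR(\ff,F)$ solves
\[
\Box v=Vv+F,\qquad v[0]=\ff-\ell(\ff,F)\zeta[0]
\]
in $\Gamma_1$.
\end{prop}

\begin{proof}
\textbf{Step 1: Construction.} Extend $\ff$ to $(f,g)\in H^1\times L^2(\RR^5)$ by a fixed bounded linear extension operator followed by taking the even part, and extend $F$ by zero. For $\xi\in\RR^5$ set
\[
\kappa:=\max\{1,|\xi|\},\qquad E(\xi):=\kappa|\hat f(\xi)|+|\hat g(\xi)|+\int_0^1|\hat F(t,\xi)|\,dt.
\]
By Plancherel's theorem and Minkowski's inequality,
\[
A:=\|E\|_{L^2(\RR^5)}\lesssim\|\ff\|_{\cH}+\|F\|_{\cY}.
\]
For almost every $\xi$, Lemma \ref{lemma:ode} applies with $k=|\xi|$, $h(s)=\hat F(1-s,\xi)$, $y(1)=\hat f(\xi)$, and $y'(1)=-\hat g(\xi)$. The resulting functions $y(s,\xi)$, $y_0(s,\xi)$, $z(s,\xi)$ are real, even in $\xi$, and linear in $(\ff,F)$. Define $\phi$ and $w$ by
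\[
\hat\phi(t,\xi):=y(s,\xi),\qquad\hat w(t,\xi):=y_0(s,\xi).
\]
Then $w$ is given by \eqref{eqn:duhamel}. The lemma implies $\kappa|y|\lesssim s^{-5/2}E$ for all $s\in(0,1]$, so $\phi\in L^\infty_{loc}([0,1);H^1(\RR^5))$. Equation \eqref{eqn:volterra} is the Fourier transform of Duhamel's formula for $\Box\phi=V\phi+F$, $\phi[0]=(f,g)$. We define
\[
\ell=\ell(\ff,F):=\int_{\RR^5}z(0,\xi)\,d\xi,\qquad v=\cR(\ff,F):=(\phi-\ell\zeta)|_{\Gamma_1}.
\]
Since $|z(0,\xi)|\lesssim\kappa^{-7/2}E(\xi)$ and $\kappa^{-7/2}\in L^2(\RR^5)$, we have $|\ell|\lesssim A$. The function $v$ solves the stated problem, and it remains to prove $\|v\|_{\cX}\lesssim A$.

To this end we write $v=w+R+P$, where
\[
\hat R(t,\xi):=\begin{cases}y(s,\xi)-y_0(s,\xi)&\text{if }\kappa s>1,\\-y_0(s,\xi)&\text{if }\kappa s\le1,\end{cases}
\]
and
\[
P(t,x):=\int_{\kappa s\le1}\cos(x\cdot\xi)\,y(s,\xi)\,d\xi-\ell s^{-\frac52}.
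\]
Here evenness allowed us to replace $e^{ix\cdot\xi}$ by $\cos(x\cdot\xi)$. By \eqref{eqn:free}, $\|w\|_{\cX}\lesssim A$.

\textbf{Step 2: The term $R$.} Lemma \ref{lemma:ode} gives $\kappa|\hat R|\lesssim\min\{1,(\kappa s)^{-1}\}E$. Hence $\|R(t)\|_{\dot H^1(\RR^5)}\lesssim A$ and
\[
\int_0^1\|R(t)\|^2_{\dot H^{3/2}(\RR^5)}\,dt\lesssim\int_{\RR^5}E(\xi)^2\int_0^\infty\min\{1,(\kappa s)^{-2}\}\,\kappa\,ds\,d\xi=2A^2.
\]
The Sobolev embeddings $\dot H^1(\RR^5)\hookrightarrow L^{10/3}(\RR^5)$ and $\dot H^{3/2}(\RR^5)\hookrightarrow L^5(\RR^5)$ yield $\|R\|_{\cX}\lesssim A$.

\textbf{Step 3: The term $P$.} By the definition of $\ell$,
\[
s^{\frac52}P(t,x)=\int_{\kappa s\le1}\left[\cos(x\cdot\xi)\,z(s,\xi)-z(0,\xi)\right]d\xi-\int_{\kappa s>1}z(0,\xi)\,d\xi.
\]
In the cone we have $|x|\le s$ and thus $|\cos(x\cdot\xi)-1|\le s^2\kappa^2$. By Lemma \ref{lemma:ode}\,(ii), the first integrand is $O(s^2\kappa^{-3/2}E)$ and the second is $O(\kappa^{-7/2}E)$. With $\mu(r):=\min\{r,r^{-1}\}$, this means
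\[
s^{\frac32}|P(t,x)|\lesssim\int_{\RR^5}\mu(\kappa s)\,\kappa^{-\frac52}E(\xi)\,d\xi.
\]
Now $\mu\le1$ and $\int_0^\infty\mu(r)\frac{dr}{r}=2$. In polar coordinates we see that $\int_{\RR^5}\mu(\kappa s)\kappa^{-5}\,d\xi\lesssim1$, uniformly in $s$. So by Cauchy--Schwarz,
\[
s^3|P(t,x)|^2\lesssim Q(s):=\int_{\RR^5}\mu(\kappa s)E(\xi)^2\,d\xi\qquad\text{for }|x|\le s.
\]
Consequently,
\[
\|P(t)\|^2_{L^{10/3}(\BB^5_s)}\lesssim Q(s)\le A^2,\qquad\int_0^1\|P(t)\|^2_{L^5(\BB^5_s)}\,dt\lesssim\int_0^1Q(s)\,\frac{ds}{s}\le2A^2.
\]
Thus $\|P\|_{\cX}\lesssim A$, and the proof is complete.
\end{proof}

\subsection{Energy bounds}
The next lemma is not needed for Theorem \ref{thm:main}. Applied to the function $v$ constructed in Section \ref{sec:proof}, it gives the bound $\sup_{\tau\ge0}\|\Phi(\tau)\|_{H^1\times L^2(\BB^5_1)}\lesssim\delta$ of \cite{DR}.

\begin{lemma}\label{lemma:energy}
For all $t\in[0,1)$, the function $v=\cR(\ff,F)$ satisfies
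\[
\|\nabla_{t,x}v(t)\|_{L^2(\BB^5_s)}+s^{-1}\|v(t)\|_{L^2(\BB^5_s)}\lesssim\|\ff\|_{\cH}+\|F\|_{\cY}.
\]
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The bounds there hold for every $t$, so the second term is $\lesssim\|v(t)\|_{L^{10/3}(\BB^5_s)}\lesssim A$ by H\"older's inequality. Let $Z:=s^{5/2}\phi$, so that $\hat Z=z$ and $v=s^{-5/2}(Z-\ell)$. It suffices to show $\|\nabla_{t,x}Z(t)\|_{L^2(\BB^5_s)}\lesssim s^{5/2}A$.

For $\kappa s>1$, Lemma \ref{lemma:ode}\,(i) gives $\kappa|z|+|\partial_sz|\lesssim s^{5/2}E$, so these frequencies are handled by Plancherel's theorem. For $|x|\le s$ we have $|\nabla_x\cos(x\cdot\xi)|\le s\kappa^2$. By Lemma \ref{lemma:ode}\,(ii), the remaining frequencies contribute at most
\[
\int_{\kappa s\le1}\left(s\kappa^2|z|+|\partial_sz|\right)d\xi\lesssim s\int_{\kappa s\le1}\kappa^{-\frac32}E(\xi)\,d\xi\lesssim A
\]
to $|\nabla_{t,x}Z(t,x)|$. Integration over $\BB^5_s$ gives the claim.
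\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let $G(u):=|u|^{4/3}u$. The function $u=u^1+v$ satisfies $\Box u=G(u)$ if and only if
\[
\Box v=Vv+N(v),\qquad N(v):=G(u^1+v)-G(u^1)-G'(u^1)v.
\]

\begin{lemma}\label{lemma:nonlin}
For all $v,\tilde v$ in the closed unit ball of $\cX$,
\[
\|N(v)-N(\tilde v)\|_{\cY}\lesssim(\|v\|_{\cX}+\|\tilde v\|_{\cX})\|v-\tilde v\|_{\cX}.
\]
\end{lemma}

\begin{proof}
Since $G\in C^2(\RR)$ and $|G''(u)|\lesssim|u|^{1/3}$, we have the pointwise bound
\[
|N(v)-N(\tilde v)|\lesssim(u^1+|v|+|\tilde v|)^{\frac13}(|v|+|\tilde v|)\,|v-\tilde v|.
\]
The norm $\|u^1(t)\|_{L^{10/3}(\BB^5_{1-t})}$ does not depend on $t$, so the first factor is bounded in $L^\infty L^{10}$. The other two lie in $L^2L^5$, and the claim is H\"older's inequality with $\frac1{10}+\frac15+\frac15=\frac12$.
\end{proof}

\subsection{The nonlinear problem}
We first solve the equation with data corrected by a multiple of $\zeta[0]$.

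\begin{lemma}\label{lemma:fixedpoint}
There exist $\epsilon>0$ and Lipschitz maps $\ff\mapsto v_{\ff}\in\cX$ and $\ff\mapsto a(\ff)\in\RR$, defined for $\|\ff\|_{\cH}\le\epsilon$ and vanishing at $\ff=0$, such that $u^1+v_{\ff}$ solves \eqref{eqn:wave} in $\Gamma_1$ with the data
\[
u^1[0]+\ff-a(\ff)\zeta[0].
\]
\end{lemma}

\begin{proof}
Set $K_{\ff}(v):=\cR(\ff,N(v))$. By Proposition \ref{prop:strichartz} and Lemma \ref{lemma:nonlin}, there are $C\ge1$ and $r\in(0,1]$ such that
\[
\|K_{\ff}(v)-K_{\tilde\ff}(\tilde v)\|_{\cX}\le C\|\ff-\tilde\ff\|_{\cH}+\tfrac12\|v-\tilde v\|_{\cX}
\]
whenever $\|v\|_{\cX},\|\tilde v\|_{\cX}\le r$. Moreover, $K_0(0)=0$. For $\|\ff\|_{\cH}\le\epsilon:=\frac{r}{2C}$, the map $K_{\ff}$ is therefore a contraction of the closed ball of radius $r$ into itself. Its fixed point $v_{\ff}$ satisfies $v_0=0$ and $\|v_{\ff}-v_{\tilde\ff}\|_{\cX}\le2C\|\ff-\tilde\ff\|_{\cH}$. The function $a(\ff):=\ell(\ff,N(v_{\ff}))$ is Lipschitz by Lemma \ref{lemma:nonlin}, and $a(0)=0$. Finally, Proposition \ref{prop:strichartz} shows that $\Box v_{\ff}=Vv_{\ff}+N(v_{\ff})$ in $\Gamma_1$, with $v_{\ff}[0]=\ff-a(\ff)\zeta[0]$.
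\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta\le\delta_0\le\frac12$. For $T\in[1-\delta,1+\delta]$ we define the elements
\[
\mathbf d_T:=\left(T^{\frac32}f(T\,\cdot),\,T^{\frac52}g(T\,\cdot)\right),\qquad\ff_T:=\mathbf d_T-u^1[0]-\tfrac32c_5(T-1)\zeta[0]
\]
of $\cH$. They depend continuously on $T$, because the dilations are uniformly bounded from $H^1\times L^2(\BB^5_{1+\delta})$ to $H^1\times L^2(\BB^5_1)$ and smooth functions are dense. Since $u^1[0]=c_5(1,\frac32)$ and
\[
c_5\left(T^{\frac32},\tfrac32T^{\frac52}\right)=c_5\left(1,\tfrac32\right)+\tfrac32c_5(T-1)\left(1,\tfrac52\right)+O(\delta^2),
\]
the hypothesis on $(f,g)$ gives
\[
\|\ff_T\|_{\cH}\lesssim\frac{\delta}{M}+\delta^2.
\]
If $M$ is large and $\delta_0$ is small, then Lemma \ref{lemma:fixedpoint} applies to $\ff_T$, and
\[
T\mapsto1-\frac{2}{3c_5}\,a(\ff_T)
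\]
is a continuous map of $[1-\delta,1+\delta]$ into itself. Let $T$ be a fixed point of this map and let $v:=v_{\ff_T}$. Then $-a(\ff_T)=\frac32c_5(T-1)$, so $u^1+v$ solves \eqref{eqn:wave} in $\Gamma_1$ with the data $\mathbf d_T$, and $\|v\|_{\cX}\lesssim\delta$. By scaling,
\[
u(t,x):=T^{-\frac32}(u^1+v)\left(\tfrac tT,\tfrac xT\right)=u^T(t,x)+T^{-\frac32}v\left(\tfrac tT,\tfrac xT\right)
\]
solves \eqref{eqn:wave} in $\Gamma_T$ with the data $(f,g)$. It is unique by Lemma \ref{lemma:unique}, and in particular it is radial if the data are. The $L^2L^5$ norm is invariant under this scaling, so
\[
\int_0^T\|u(t,\cdot)-u^T(t,\cdot)\|^2_{L^5(\BB^5_{T-t})}\,dt=\|v\|^2_{L^2L^5}\lesssim\delta^2.
\]
Since $\|u^T(t,\cdot)\|^2_{L^5(\BB^5_{T-t})}$ is a constant multiple of $(T-t)^{-1}$, this is \eqref{eqn:main}. As $(T-t)^{-1}$ is not integrable near $T$, the triangle inequality gives \eqref{eqn:blowup}.
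\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} P.~Bizo\'n, T.~Chmaj, and Z.~Tabor.
On blowup for semilinear wave equations with a focusing nonlinearity.
\emph{Nonlinearity}, 17:2187--2201, 2004.

\bibitem{B} B.~Bringmann.
Stable blowup for the focusing energy critical nonlinear wave equation under random perturbations.
arXiv:2002.07352.

\bibitem{D} R.~Donninger.
Strichartz estimates in similarity coordinates and stable blowup for the critical wave equation.
\emph{Duke Math. J.}, 166(9):1627--1683, 2017.

\bibitem{DR} R.~Donninger and Z.~Rao.
Blowup stability at optimal regularity for the critical wave equation.
\emph{Adv. Math.}, 370:107219, 2020. Numbering refers to arXiv:1811.08130.

\bibitem{DS} R.~Donninger and B.~Sch\"orkhuber.
On blowup in supercritical wave equations.
\emph{Comm. Math. Phys.}, 346:907--943, 2016.

\bibitem{DW} R.~Donninger and D.~Wallauch.
Optimal blowup stability for three-dimensional wave maps.
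\emph{Anal. PDE}, 18(4):895--962, 2025.

\bibitem{EN} K.-J.~Engel and R.~Nagel.
\emph{One-parameter semigroups for linear evolution equations}.
Graduate Texts in Mathematics 194. Springer, 2000.

\bibitem{KL} I.~Kadar and W.~Li.
Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations.
arXiv:2602.02715.

\bibitem{KT} M.~Keel and T.~Tao.
Endpoint Strichartz estimates.
\emph{Amer. J. Math.}, 120(5):955--980, 1998.

\bibitem{L} W.~Li.
Scattering towards the singularity for the wave equation and the linearized Einstein--scalar field system in Kasner spacetimes.
arXiv:2401.08437.

\bibitem{NW} W.~Nunes do Nascimento and J.~Wirth.
Wave equations with mass and dissipation.
arXiv:1408.0737.

\bibitem{O} M.~Ostermann.
Stable blowup for focusing semilinear wave equations in all dimensions.
arXiv:2304.08187.

\bibitem{T} T.~Tao.
\emph{Nonlinear dispersive equations: local and global analysis}.
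CBMS Regional Conference Series in Mathematics 106. American Mathematical Society, 2006.

\bibitem{W1} D.~Wallauch.
Strichartz estimates and blowup stability for energy critical nonlinear wave equations.
arXiv:2204.03388.

\bibitem{W2} D.~Wallauch.
On Strichartz estimates and optimal blowup stability of supercritical wave equations.
arXiv:2411.15939.

\bibitem{Wi} J.~Wirth.
Solution representations for a wave equation with weak dissipation.
arXiv:math/0210030.

\end{thebibliography}

\end{document}
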